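\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,framed}
\definecolor{shadecolor}{rgb}{0.92,0.92,0.89}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\TW}{\mathrm{TW}}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\mathfrak d}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Brezin--Gross--Witten integral in an arbitrary external field\\[2pt] and Tracy--Widom universality}
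\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Brezin--Gross--Witten integral was predicted in 1980 to have a large $N$ phase transition across an explicit hypersurface in the space of external fields. We prove that the transition is universal: for all fields satisfying a Lindeberg condition, it is described by a Tracy--Widom distribution. This holds for the orthogonal, unitary and symplectic groups, and for every Jack parameter. We also prove expansions to all orders in both phases, with error bounds uniform in $N$ and in the field. In the unitary case it follows that the generalized Brezin--Gross--Witten tau function gives the expansion of the integral in the whole weak coupling phase, and that the double scaling limit solves the Painlev\'e XXXIV equation.
\end{abstract}

\tableofcontents

\section{Introduction and results}

The Brezin--Gross--Witten (BGW) integral is the partition function of one link in lattice gauge theory,
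\be
Z(A)=\int_G\exp(\theta\,\mathrm{Re}\,\mathrm{tr}\,AU)\,\d U .
\ee
Here $G$ is the group of real, complex or quaternionic unitary $N\times N$ matrices, with $\theta=\frac12,1,2$ respectively, and $\d U$ is the Haar probability measure. Only the singular values of the external field $A$ matter, so we take $A=\mathrm{diag}(a_1,\dots,a_N)$ with $0\le a_1\le\dots\le a_N$. These integrals are special cases, with $\nu=0$, of
\be\label{defZ}
Z(A):=\det(A)^{\theta\nu}\ {}_0F_1^{(1/\theta)}\Big(\theta(N+\nu);\frac{\theta^2A^2}{4}\Big),\qquad \theta>0,\quad\nu>-1,
\ee
where ${}_0F_1^{(1/\theta)}$ is the hypergeometric series in Jack polynomials \cite[Ch.~13]{Fo}. We require $a_1>0$ if $\nu\ne0$. For $\theta=1$, \eqref{defZ} is $\det(A)^\nu$ times the integral $Z_N(A/2;-\nu)$ considered by Bertola and Ruzza \cite{BR}. Its formal expansion at $A=\infty$ defines the generalized BGW (gBGW) tau function \cite{Al}.

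By a non-rigorous large $N$ analysis of the unitary integral, Brezin and Gross \cite{BG} found a third order transition at $\sum_j1/a_j=1$. It separates a strong coupling phase, $\sum_j1/a_j>1$, from a weak coupling phase, $\sum_j1/a_j<1$. Gross and Newman \cite{GN} extended the formal analysis to all orders and studied double scaling limits.

To our knowledge, the large $N$ asymptotics of $Z$ up to a factor $1+o(1)$ have been proven in two main situations. The first is that of a scalar field, i.e.\ the Gross--Witten model \cite{GW}. There the transition is described by the theorem of Baik, Deift and Johansson \cite{BDJ} for $\theta=1$, by \cite{BaRa,BF} for the other groups, and by \cite{RR} for all $\theta$. The second is that of a small field, $a_N\le\varepsilon N$, for which full expansions were proven in \cite{GuNo,Nov}. This region is far from the transition.

In this paper we treat general fields, in both phases and at the transition. We first define the explicit factors that appear in the results. Put
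\be
\begin{gathered}
q:=\frac1\theta-1,\qquad \chi:=\frac{\theta+\theta^{-1}-3}{8}+\frac{\theta\nu^2}{2}-(1-\theta)\nu,\\
C_N:=\Big(\frac2\theta\Big)^{\theta N(N+2\nu-q)/2}\Big(\frac\e2\Big)^{(1-\theta)N/2}\prod_{j=1}^N\frac{\Gamma(\theta(j+\nu))}{\sqrt{2\pi}} .
\end{gathered}
\ee
Given $0<b_1\le\dots\le b_N$ with $\sum_j1/b_j\le1$, let
\be\label{defh}
h(v):=1+\sum_{j=1}^N\frac{b_j}{v-b_j^2},\qquad s:=h(0)=1-\sum_{j=1}^N\frac1{b_j}.
\ee
The polynomial $h(v)\prod_j(v-b_j^2)$ has roots $c_1^2,\dots,c_N^2$ with $0\le c_1<b_1\le c_2\le\dots\le c_N\le b_N$, and $c_1=0$ exactly when $s=0$. Place a charge $1-q$ at each $b_j$ and a charge $q$ at each nonzero $c_j$. Denoting the positions by $x_\alpha$ and the charges by $q_\alpha$, we set
\be\label{defE}
E_\pm(b):=\sum_\alpha q_\alpha x_\alpha-\frac12\sum_{\alpha,\alpha'}q_\alpha q_{\alpha'}\log(x_\alpha+x_{\alpha'})\mp\frac q2\sum_\alpha q_\alpha\log x_\alpha .
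\ee
The upper sign is used when $s=0$ and the lower one when $s>0$.

For every field $A$ there is a unique real $u>-a_1^2$ such that
\be\label{defu}
\sum_{j=1}^N\frac1{b_j}=1,\qquad b_j:=\sqrt{a_j^2+u}.
\ee
It is positive at strong coupling and negative at weak coupling. With these $b_j$ we define
\be
p:=\sum_{j=1}^N\frac1{b_j^3},\qquad \sigma:=\Big(\frac{\theta p}2\Big)^{2/3}u,\qquad \delta:=\frac1{p\,b_1^3},\qquad
W_+(A):=C_N\,p^{\chi/3}\,\e^{\theta E_+(b)-\theta u/4}.
\ee
Finally, $\TW_\beta$ denotes the Tracy--Widom distribution function, normalized as in \cite{RRV}.

\begin{shaded}
\begin{theorem}\label{thmmain}
Let $\theta>0$ and $\nu=0$. Then
\be\label{main}
Z(A)=\frac{W_+(A)}{W_+(0)}\Big(\TW_{2/\theta}(\sigma)+o(1)\Big)\qquad\text{as }\delta\to0,
\ee
uniformly in $N$ and $A$. For $\sigma$ in a bounded set the error term is $O(\delta^{1/3})$.
\end{theorem}
\end{shaded}

\noindent The proof is completed in Sec.~\ref{secmain}. Thus the orthogonal, unitary and symplectic integrals are governed by $\TW_4$, $\TW_2$ and $\TW_1$. For the unitary group $q=0$, and \eqref{main} reads
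\be
Z(A)=(N^2p)^{-1/24}\,\e^{\sum_jb_j-u/4-3N^2/4}\prod_{i,j=1}^N\Big(\frac{b_i+b_j}{2N}\Big)^{-1/2}\big(\TW_2(\sigma)+o(1)\big).
\ee
The hypothesis $\delta\to0$ is a Lindeberg condition: no single term carries a fixed proportion of the sum $p$. The $a_j$ need not have a limiting distribution, nor be of comparable size. H\"older's inequality gives $p\ge N^{-2}$, hence $1/N\le\delta\le N^2/b_1^3$. For fields of size $a_j\asymp N$ the critical window is $\sum_j1/a_j=1+O(N^{-2/3})$, and the error in it is $O(N^{-1/3})$.

\subsection{The strong coupling phase}

We say that a function $\F$ of $(b_1,\dots,b_N)$, defined for all $N$, has \emph{order $k$} if $N^k\F$ depends only on the empirical distribution of the numbers $b_j/N$. A sum of functions of orders $1,2,\dots$ is therefore a $1/N$ expansion in the sense of 't~Hooft.

\begin{shaded}
\begin{theorem}\label{thmstrong}
Let $\theta>0$ and $\nu=0$. There are $c,\delta_0>0$ and functions $\F_k^+(b)=O(\delta^k)$ of order $k$ such that, for every $K\ge1$,
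\be
\log Z(A)=\log\frac{W_+(A)}{W_+(0)}+\sum_{k=1}^{K-1}\F_k^+(b)+O\big(\delta^K+\e^{-c\sigma}\big)
\ee
uniformly over all $N$ and $A$ with $\sigma\ge0$ and $\delta\le\delta_0$.
\end{theorem}
\end{shaded}

\noindent This is also proven in Sec.~\ref{secmain}. If $u\ge\varepsilon N^2$, the error is $O(N^{-K})$. So for real fields the $1/N$ expansion holds in the whole strong coupling phase, and not only near $A=0$. Vanishing $a_j$ are allowed, and the theorem thus covers integrals over Stiefel manifolds, uniformly in both dimensions.

\subsection{The weak coupling phase and the gBGW tau function}

If $\sum_j1/a_j<1$, we apply \eqref{defh} and \eqref{defE} to $b=a$ and define
\be
\hbar:=\frac1{s\,c_1},\qquad W_-(A):=C_N\,s^{\chi}\,\e^{\theta E_-(a)} .
\ee

\begin{shaded}
\begin{theorem}\label{thmweak}
Let $\theta>0$ and $\nu>-1$. There are functions $\F_k^-(a)=O(\hbar^k)$ of order $k$ such that, for every $K\ge1$,
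\be
\log Z(A)=\log W_-(A)+\sum_{k=1}^{K-1}\F_k^-(a)+O(\hbar^K)
\ee
uniformly over all $N$ and $A$ with $\sum_j1/a_j<1$.
\end{theorem}
\end{shaded}

\noindent Since $c_1^2\ge sa_1^2$, we have $\hbar=O(N^{-1}s^{-3/2})$ when $a_1\ge\varepsilon N$. The expansion is then effective for all $s\gg N^{-2/3}$, that is, up to the critical window.

For $\theta=1$ we can identify the coefficients. Let $\tau_N(A):=s^\chi Z(A)/W_-(A)$, which is the function $\tau_N(a_1/2,\dots,a_N/2;-\nu)$ of \cite{BR}. For fixed $N$, its asymptotic series at $A=\infty$ is the gBGW tau function $\tau(\mathbf t;\nu)$ at the Miwa times $t_\ell=\frac1{2\ell+1}\sum_j(2/a_j)^{2\ell+1}$. Write $\log\tau=\sum_{g\ge1}\mathcal L_g$, where $\mathcal L_g$ collects the monomials $t_{\ell_1}\cdots t_{\ell_n}$ with $\sum_i\ell_i=g-1$. The constraint $L_0\tau=0$ \cite{Al,BR} sums the dependence on $t_0=2-2s$. It gives $\mathcal L_1=\frac{4\nu^2-1}8\log s$, and shows that for $g\ge2$, $\mathcal L_g$ is a polynomial in the variables $t_\ell/s^{2\ell+1}$, $\ell\ge1$.

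\begin{shaded}
\begin{corollary}\label{cortau}
Let $\theta=1$. For every $g_0\ge1$, uniformly in the whole weak coupling phase,
\be
\log\tau_N(A)=\sum_{g=1}^{g_0}\mathcal L_g+O(\hbar^{2g_0}).
\ee
\end{corollary}
\end{shaded}

\noindent Thm.~\ref{thmweak} and Cor.~\ref{cortau} are proven in Sec.~\ref{secweak}. For $\nu=0$ the coefficients of $\mathcal L_g$ are, up to normalization, the intersection numbers of Norbury's classes $\Theta_{g,n}$ \cite{Nor,CGG}. These numbers therefore give the true $1/N$ expansion of the unitary integral.

\begin{remark}
For $\nu=0$, Thms.~\ref{thmmain} and \ref{thmweak} determine $Z(A)$ up to a factor $1+o(1)$ along every sequence of invertible fields with $a_1^3p_A\to\infty$, where $p_A:=\sum_ja_j^{-3}$. Indeed, if $u\ge0$ then $\delta\le1/(a_1^3p_A)$. If $u<0$, the smallest zero $c_1^2$ associated with $b=a$ is at least $\min(a_1^2/2,\,s/(2p_A))$, and $|u|\le2s/p_A$. So if $\hbar$ is bounded below, then $s=O(p_A^{1/3})$ and $u=O(p_A^{-2/3})=o(a_1^2)$. In that case $\sigma$ is bounded and $\delta\to0$.
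\end{remark}

\subsection{The generalized model and Painlev\'e XXXIV}

It was observed in \cite{BR} that the gBGW tau function, restricted to the times $t_0,t_1$, solves the Painlev\'e XXXIV equation. The next theorem obtains this equation from the integral itself, for all real fields with $\delta\to0$.

\begin{shaded}
\begin{theorem}\label{thmnu}
For all $\theta>0$ and $\nu>-1$ there is a continuous function $\Phi:\mathbb R\to(0,\infty)$ with the following property. For every $R$ there is $\delta_R>0$ such that
\be
Z(A)=W_+(A)\,\Phi(\sigma)\big(1+O(\delta^{1/3})\big)
\ee
uniformly over all $N$ and $A$ with $|\sigma|\le R$ and $\delta\le\delta_R$. If $\theta=1$, then $g=\Phi'/\Phi$ solves
\be\label{PII}
(g'')^2+4g'\big((g')^2-\sigma g'+g\big)=\nu^2,
\ee
and $V(y)=\frac y2+2\pa_y^2\log\Phi(-2^{-1/3}y)$ solves the Painlev\'e XXXIV equation
\be\label{P34}
V_{yyy}+6VV_y-yV_y-2V=0 .
\ee
\end{theorem}
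\end{shaded}

\noindent We prove this in Sec.~\ref{secnu}.

\subsection{The approach}

The Riemann--Hilbert problem of \cite{BR} is special to $\theta=1$. We use instead Kaneko's formula \cite{Ka}, which writes $Z$ as a limit of partition functions of a log-gas on a half-line, at inverse temperature $2/\theta$. The transition occurs when the gas detaches from the wall at the origin. The edge universality theorems \cite{BEY,BFG} do not apply to this gas, since it has infinitely many particles and its potential varies with $A$ on arbitrarily many scales.

We first bound the fluctuations of the gas uniformly in $A$. We then evaluate the loop equations at the zeros of $h$, which gives the derivatives of $\log(Z/W_\pm)$ along explicit vector fields. At weak coupling we integrate these derivatives up to $A=\infty$. Otherwise we integrate them along a path that ends at a scalar field, where the theorem of Ram\'irez and Rider \cite{RR} applies.

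Iterating loop equations from an a priori bound is the method of \cite{Jo,BoGu}. The loop equations with a wall, and their formal solution, are discussed in \cite{BEMN}. Our comparison of different fields is in the spirit of the transport method of \cite{BFG}. The log-concavity of extreme particles, used in Sec.~\ref{secmain}, was exploited in \cite{BKM}.

\section{Proofs}

The constants $C$, and those implied by $O(\cdot)$, may depend on $\theta,\nu,K,R$ and on the order of the moments involved. Unless we say so, they do not depend on $N$, on $A$ or on the number of particles. We write $\Delta f(v,w):=\frac{f(v)-f(w)}{v-w}$.

\subsection{The dual log-gas}

Let $y_1<\dots<y_M$ be the distinct values of the $a_j^2$, with multiplicities $\eta_1,\dots,\eta_M$. Define
\be\label{gas}
I_n(y):=\int\limits_{0<\lambda_1<\dots<\lambda_n}\prod_{i<k}(\lambda_k-\lambda_i)^{2/\theta}\prod_{i=1}^nw(\lambda_i)\,\d\lambda_i,\qquad
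w(\lambda):=\lambda^\nu\e^{-\theta\lambda/4n}\prod_{j=1}^M(\lambda+y_j)^{\eta_j}.
\ee
Kaneko's formula \cite{Ka}, \cite[Ch.~13]{Fo} states that
$$\frac{I_n(y)}{I_n(0)}={}_1F_1^{(1/\theta)}\Big(-n;\theta(N+\nu);-\frac{\theta^2A^2}{4n}\Big).$$
In the term of this series indexed by a partition $\kappa$, the factor $(-n)^{-|\kappa|}[-n]_\kappa$ tends to $1$ and is bounded by $(1+\theta N)^{|\kappa|}$. Hence
\be\label{limitZ}
Z(A)=\det(A)^{\theta\nu}\lim_{n\to\infty}I_n(y)/I_n(0),
\ee
and the limit is locally uniform in $y\in\mathbb C^M$.

Assume $y_1>0$, and let $\la\cdot\ra$ be the expectation for the normalized integrand of \eqref{gas}. Put $\mu(z):=\sum_i(z+\lambda_i)^{-1}$, and let $F$ be a polynomial in values of $\mu$. We integrate by parts along the vector field $\sum_i\frac{\lambda_i}{z+\lambda_i}\pa_{\lambda_i}$. There are no boundary terms, and we get the loop equations
\be\label{loop}
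\begin{gathered}
\la S(z)F\ra+\theta\Big\la\sum_i\frac{\lambda_i}{z+\lambda_i}\pa_{\lambda_i}F\Big\ra=-\frac{\theta^2z}{4n}\la\mu(z)F\ra,\\
S(z):=z\mu^2+(1-\theta)z\mu'+\theta\nu\mu+\theta\sum_j\eta_j\Delta(z\mu)(z,y_j)-\frac{\theta^2}4 .
\end{gathered}
\ee
For $z>0$ we have $\Delta(z\mu)\ge0$ and $|z\mu'|\le\mu$. The case $F=1$ thus gives $z\la\mu\ra^2\le\theta^2/4+C\la\mu\ra$, whence
\be\label{crude}
z\la\mu(z)\ra\le\tfrac\theta2\sqrt z+C,\qquad z>0 .
\ee

\begin{lemma}\label{lemmaconc}
For every $k$ and all $z$ with $\mathrm{Re}\,z>0$ we have $\big\la|z\mu(z)-\la z\mu(z)\ra|^k\big\ra\le C$.
\end{lemma}

\begin{proof}
In this proof $w$ is any positive weight with finite moments, $\la\cdot\ra_n^w$ is the corresponding expectation, and $\beta=2/\theta$. The function $\prod_{i<k}(\lambda_k-\lambda_i)_+^\beta$ is log-supermodular on $\mathbb R^n$, so the FKG inequality holds \cite{KR}. Hence multiplying $w$ by a nonnegative nondecreasing function raises the expectation of every increasing observable, and multiplying it by a nonincreasing one lowers it.

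Fix $r>0$ and $f:(0,\infty)\to[0,1]$ with $0\le f'(\lambda)\le1/(\lambda+r)$. Let $\Sigma f=\sum_if(\lambda_i)$ and $w^+=(\lambda+r)^\beta w$. Under $\la\cdot\ra_n^{w^+}$, given $\lambda_n$, the other particles form a gas with weight $w^+(\lambda)(\lambda_n-\lambda)_+^\beta$. Under $\la\cdot\ra_n^w$, given $\lambda_1$, they form a gas with weight $w^+(\lambda)\big((\lambda-\lambda_1)_+/(\lambda+r)\big)^\beta$. The extra factor is nonincreasing in the first case and nondecreasing in the second. Therefore
$$\la\Sigma f\ra_n^{w^+}\le1+\la\Sigma f\ra_{n-1}^{w^+}\le1+\la\Sigma f\ra_n^w .$$
Apply this with $w\e^{tf}$ in place of $w$, and note that $(\lambda+r)^\beta\e^{-\beta f}$ is nondecreasing. It follows that the nondecreasing function $J(t)=\la\Sigma f\ra_n^{w\e^{tf}}$ satisfies $J(t+\beta)\le J(t)+1$. Integration gives
$$\log\big\la\e^{t(\Sigma f-\la\Sigma f\ra)}\big\ra=\int_0^t\big(J(t')-J(0)\big)\d t'\le|t|+\frac{t^2}{2\beta}.$$
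So all centered moments of $\Sigma f$ are bounded.

By adding and subtracting $\lambda/(\lambda+r)$, the same holds for every real $f$ with $|f'|\le r/(\lambda+r)^2$. This applies to the real and imaginary parts of $\frac{z}{2(z+\lambda)}$, with $r=|z|$.
\end{proof}

By \eqref{crude} and Lemma~\ref{lemmaconc}, for each fixed $A$ the random analytic function $\mu$ on $\mathbb C\setminus(-\infty,0]$ converges, in law and with all moments, along a subsequence $n\to\infty$. From now on $\la\cdot\ra$ refers to such a limit. The subsequence may depend on $A$. The right side of \eqref{loop} disappears, the two bounds persist, and by \eqref{limitZ}
\be\label{grad}
\pa_{y_j}\log Z=\eta_j\la m(y_j)\ra,\qquad m(z):=\mu(z)+\frac{\theta\nu}{2z}.
\ee
Moreover $\la\mu\ra$ is a \emph{Stieltjes function}, by which we mean an integral $\int(z+\lambda)^{-1}\varrho(\d\lambda)$ with $\varrho$ a positive measure on $[0,\infty)$.

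\subsection{The linearized loop equations}

We treat two cases in parallel.
\begin{itemize}
\item In the \emph{hard case} $\sum_j1/a_j<1$, and we take $u=0$, $b=a$ and $\epsilon=-1$.
\item In the \emph{soft case} $u$ and $b$ are given by \eqref{defu}, so that $s=0$, and we take $\epsilon=+1$.
\end{itemize}
From now on $b_1<\dots<b_M$ are the distinct values, with multiplicities $\eta_j$, and $B_j:=b_j^2=y_j+u$. We denote by $v_k=c_k^2$ the positive zeros of $h$. There is one between any two consecutive $B_j$, and in the hard case one more in $(0,B_1)$. In \eqref{defE} the total charge is $\eta_j-q$ at $b_j$ and $q$ at $c_k$. We use the variable $v=z+u$.

\subsubsection{The leading order}

Define
\be\label{G0}
G_0(v):=\frac1{2\sqrt v}\Big(1-\sum_j\frac{\eta_j}{\sqrt v+b_j}\Big)=\frac s{2\sqrt v}+\sum_j\frac{\eta_j}{2b_j(\sqrt v+b_j)},
\ee
\be\label{Y}
Y(v):=2G_0(v)+\sum_j\frac{\eta_j}{v-B_j}=\frac{h(v)}{\sqrt v}=v^{\epsilon/2}\,\frac{\prod_k(v-v_k)}{\prod_j(v-B_j)} .
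\ee
Let $x=\sum_j\eta_j/(\sqrt v+b_j)$. Symmetrizing a double sum gives $\sum_j\eta_j\Delta(vG_0)(v,B_j)=x/2-x^2/4$, and so
\be\label{planar}
vG_0^2+\sum_j\eta_j\Delta(vG_0)(v,B_j)=\tfrac14 .
\ee
With the first expression in \eqref{G0}, this identity holds for arbitrary real weights $\eta_j$ and points $b_j>0$.

If $s=0$, symmetrization also gives $\sum_j\eta_jG_0(B_j)=\frac14$. Then \eqref{planar} is equivalent to $G_0^2+\sum_j\eta_j\Delta G_0(v,B_j)=0$, which is translation invariant. In both cases, therefore, $g_0(z):=\theta zG_0(z+u)$ satisfies
\be\label{planarz}
\frac{g_0^2}z+\theta\sum_j\eta_j\Delta g_0(z,y_j)=\frac{\theta^2}4 .
\ee

We shall use the following partial fraction identity twice. Let $z_1<y_1<z_2<\dots<z_M<y_M$. Then
$$\pi(z):=\prod_k\frac{z-y_k}{z-z_k}=1-\sum_k\frac{\rho_k}{z-z_k}\qquad\text{with }\rho_k>0.$$
If $\mathcal R$ is a linear combination of the functions $1/(z-y_j)$, then $\pi\mathcal R=-\sum_k\rho_k\mathcal R(z_k)/(z-z_k)$. Consequently, if $e+\mathcal R$ vanishes at all the $z_k$,
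\be\label{T}
\pi\cdot(e+\mathcal R)=\T e,\qquad \T e(z):=e(z)-\sum_k\rho_k\Delta e(z,z_k).
\ee

We also need Cauchy estimates on the nested domains
$$\D_i(r):=\{v:\ |v-t|<2^{-i}t\text{ for some }t\ge r\},\qquad i\ge1.$$
If $f$ is analytic and $|f|\le1$ on $\D_i(r)$, then $vf'(v)$ and $(|v|+|w|)\Delta f(v,w)$ are bounded for $v,w\in\D_{i+1}(r)$, by a constant depending only on $i$. Hence $|\Delta(f/v)(v,w)|\le C/|vw|$. If all $z_k\ge r$, it follows that on $\D_{i+1}(r)$
\be\label{Tbound}
|\T(f/z)|\le\frac{C\,\omega(0)}{|z|},\qquad\omega(\lambda):=1+\sum_k\frac{\rho_k}{z_k+\lambda}.
\ee
The same estimate holds for two nested sectors around the positive axis.

\begin{lemma}\label{lemmamean}
If $u\ge0$, then $|z\la\mu(z)\ra-g_0(z)|\le C$ for $|\arg z|\le\pi/3$.
\end{lemma}

\begin{proof}
Let $G=\la\mu\ra$ and $d=zG+1-g_0$. Let $H=G+\theta G_0(z+u)+1/z$, which is a Stieltjes function by \eqref{G0}. Subtracting \eqref{planarz} from \eqref{loop} with $F=1$ gives
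$$Hd+\theta\sum_j\eta_j\Delta d(z,y_j)=e,\qquad e:=(2-\theta\nu)G-(1-\theta)zG'+\frac fz .$$
Here $f=1-\la(z\mu-zG)^2\ra$ is bounded on $\mathrm{Re}\,z>0$ by Lemma~\ref{lemmaconc}.

The function $\widehat H=H+\theta\sum_j\eta_j/(z-y_j)$ decreases from $+\infty$ to $-\infty$ on each of the intervals $(0,y_1),\dots,(y_{M-1},y_M)$. Take its zeros there as the $z_k$. Then \eqref{T} gives $\pi\widehat Hd=\T e$ and $\pi\widehat H=\T H$. Thus $d=\T e/\T H$.

The operator $\T$ multiplies $1/(z+\lambda)$ by $\omega(\lambda)$. If $\varrho$ is the measure of $H$, then in our sector
$$\mathrm{Re}\,\T H\ge\tfrac12J,\qquad J:=\int\frac{\omega(\lambda)\,\varrho(\d\lambda)}{|z|+\lambda}.$$
The measure of $G$ is dominated by $\varrho$, so $|\T G|\le CJ$. Next, $\frac z{(z+\lambda)^2}=\pa_\lambda\frac\lambda{z+\lambda}$ and $|\lambda\omega'|\le\omega$, so $|\T(zG')|\le CJ$. Finally, $\varrho$ has mass at least $1$ at the origin, so $|\T(f/z)|\le CJ$ by \eqref{Tbound}. Hence $|d|\le C$.
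\end{proof}

From now on we regard $\mu$ and $m$ as functions of $v$, and we put
$$X:=v(m-\theta G_0),\qquad X^\circ:=v(\mu-\theta G_0)=X-\frac{\theta\nu\,v}{2(v-u)} .$$

\begin{proposition}\label{propapriori}
Let $r>0$ and $r\ge100|u|$. In the soft case let also $\sigma\ge-R$. Then $\la|X(v)|^k\ra\le C$ on $\D_1(r)$, for every $k$.
\end{proposition}

\begin{proof}
On $\D_1(r)$ we have $|\arg z|\le\pi/3$ and $|z|\asymp|v|$. For $u\ge0$ the claim follows from Lemmas~\ref{lemmaconc} and \ref{lemmamean}.

Let $u<0$. For $u\le t\le0$, let $G^t(z)$ be the first expression in \eqref{G0} with $v$ replaced by $z+t$ and $b_j$ by $\sqrt{y_j+t}$. Differentiation gives
$$\pa_tG^t=-\frac{s_t}{4(z+t)^{3/2}},\qquad 0\le s_t:=1-\sum_j\frac{\eta_j}{\sqrt{y_j+t}}\le\frac{p|u|}2 .$$
Hence $|v|\,|G^0-G^u|\le Cp|u|^{3/2}\le C$. It remains to apply Lemma~\ref{lemmamean} in the hard case, where the leading order is $G^0$.
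\end{proof}

\subsubsection{The Gaussian approximation}

The linearization of \eqref{planar} is the operator
\be\label{L}
LD:=2G_0D+\sum_j\eta_j\Delta D(v,B_j)=YD-\sum_j\frac{\eta_jD(B_j)}{v-B_j}.
\ee
Introduce
\be\label{Xstar}
X_*(v):=-\frac{1-\theta}2\Big(\frac\epsilon2+\sum_k\frac{\sqrt v}{\sqrt v+c_k}-\sum_{j=1}^M\frac{\sqrt v}{\sqrt v+b_j}\Big),\qquad
\Gamma(v,w):=\frac{\theta\sqrt{vw}}{4(\sqrt v+\sqrt w)^2}.
\ee
Both are bounded on $\D_1(r)$. For $X_*$ this holds because the $c_k$ and $b_j$ interlace and $x\mapsto\sqrt v/(\sqrt v+x)$ has bounded variation. We claim that
\be\label{LX}
LX_*=-(1-\theta)vG_0',\qquad L\Gamma(\cdot,w)=-\theta w\pa_w\Delta(vG_0)(v,w).
\ee
For the first identity, write $X_*=-\frac{1-\theta}2\big(vY'/Y-\sqrt v\,n(v)\big)$ with $n=\sum_k\frac{c_k}{v-v_k}-\sum_j\frac{b_j}{v-B_j}$. Then
$$YX_*+(1-\theta)vG_0'=\frac{1-\theta}2\Big(hn+\sum_j\frac{\eta_jv}{(v-B_j)^2}\Big).$$
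The right side is rational, vanishes at infinity and has poles only at the $B_j$. By \eqref{L} the same is true of $LX_*+(1-\theta)vG_0'$. This function is regular at the $B_j$, so it is zero. For the second identity, differentiate \eqref{planar} with respect to the weight of an additional point $\sqrt w$. This gives $L\frac{\sqrt v}{\sqrt v+\sqrt w}=2\Delta(vG_0)(v,w)$, to which we apply $w\pa_w$.

Set $\varphi:=X-X_*$ and $\varkappa:=\frac12\theta(1-\theta)\nu-\frac14\theta^2\nu^2$. Let $F=\prod_{i=1}^l\varphi(w_i)$, and let $F_i$ be the same product without the $i$th factor. Put
\be\label{defP}
\Pi:=\frac\theta4-\sum_j\eta_jm(B_j),\qquad P_F:=\la\Pi F\ra-\sum_i\la w_i\mu'(w_i)F_i\ra,
\ee
\be\label{Shat}
\widehat S:=vm^2+(1-\theta)vm'+\theta\sum_j\eta_j\Delta(vm)(v,B_j)-\frac{\theta^2}4=\theta L\varphi+\frac{Q[X]}v,
\ee
where $Q[X]:=X^2+(1-\theta)(vX'-X)$. The last equality follows from \eqref{planar} and \eqref{LX}. We write $P_1$ for $P_F$ when $F=1$.

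We have $\frac vzS=\widehat S-\theta\Pi\frac uz+\varkappa\frac v{z^2}$ and $\frac vz\frac\lambda{z+\lambda}=\frac{\lambda-u}{z+\lambda}+\frac uz$. So multiplying \eqref{loop} by $v/z$ gives
\be\label{loopv}
\la\widehat S(v)F\ra+\frac{\varkappa v}{(v-u)^2}\la F\ra+\theta\sum_i\la w_i\pa_{w_i}\Delta(v\mu)(v,w_i)F_i\ra=\frac{\theta uP_F}{v-u}.
\ee
Consider the deviation from Wick's rule,
\be\label{defD}
D(v):=\la\varphi(v)F\ra-\sum_i\Gamma(v,w_i)\la F_i\ra .
\ee
By \eqref{LX}, \eqref{Shat} and \eqref{loopv} it satisfies $LD=f/v$, where
\be\label{deff}
f(v):=-\frac1\theta\Big\la\Big(Q[X](v)+\frac{\varkappa v^2}{(v-u)^2}\Big)F\Big\ra-\sum_i\la vw_i\pa_{w_i}\Delta X^\circ(v,w_i)F_i\ra+\frac{uv}{v-u}P_F .
\ee

In the soft case we also need the value of $\Lambda(D):=\sum_j\eta_jD(B_j)/B_j$. Since $Y(0)=0$, we have $\Lambda(\psi)=\lim_{v\to0}L\psi$ for every $\psi$ bounded near $0$. By \eqref{LX}, $\Lambda(X_*)=0$ and $\Lambda(\Gamma(\cdot,w))=-\theta wG_0'(w)$. Also $\Lambda(X)=-\Pi$. Hence
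\be\label{Lambda}
\Lambda(D)=-P_F-\sum_i\la w_i(X^\circ/v)'(w_i)F_i\ra .
\ee

\begin{lemma}\label{lemmainv}
Let $-\rho_k$ be the residue of $1/h$ at $v_k$, and form $\T$ with the positive zeros $v_k$. Then
\be\label{inv}
D=\sqrt v\,\T(f/v)\quad\text{(hard case)},\qquad D=\sqrt v\,\T(f/v)+\frac{\Lambda(D)-f/v}{p\sqrt v}\quad\text{(soft case)}.
\ee
Take $r=c_1^2$ in the hard case and $r\le B_1$ in the soft case. Let $\|f\|$ be the supremum of $|f|$ on $\D_i(r)$. Then on $\D_{i+1}(r)$ we have, respectively,
\be\label{invbound}
|D|\le C\hbar\,\|f\|\sqrt{\frac r{|v|}},\qquad\Big|D-\frac{\Lambda(D)}{p\sqrt v}\Big|\le\frac{C\|f\|}{pr\sqrt{|v|}},
\ee
with $C$ depending only on $i$.
\end{lemma}

\begin{proof}
By \eqref{L}, $D/\sqrt v=(f/v+\mathcal R)/h$ with $\mathcal R=\sum_j\eta_jD(B_j)/(v-B_j)$, and the numerator vanishes at the $v_k$. In the hard case we apply \eqref{T} with $\pi=1/h$. Here $\omega(0)=1/h(0)=1/s$.

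In the soft case $h=-v(p+p_5v+\cdots)$, where $p_5:=\sum_j\eta_jb_j^{-5}\le p/B_1$. So $1/h$ has the additional polar term $-1/(pv)$. As $\mathcal R(0)=-\Lambda(D)$, this produces the second term in \eqref{inv}. Now $\omega(0)$ is the constant term of $1/h$ at $0$, namely $p_5/p^2\le1/(pr)$. In both cases the bounds follow from \eqref{Tbound}.
\end{proof}

\subsubsection{Expansion of the moments}

We first bound $P_F$. Consider the soft case with $\sigma\ge-R$, $100|u|\le r\le B_1$ and $w_i\in\D_2(r)$. Prop.~\ref{propapriori} gives $D(r)=O(1)$, $\Lambda(D)=-P_F+O(1/r)$, and $\|f\|\le C+2|uP_F|$ on $\D_2(r)$. Evaluating \eqref{invbound} at $v=r$, we get
$$|P_F|\le C\big(p\sqrt r+1/r\big)+C'|uP_F|/r$$
with an absolute constant $C'$. Fix $C_0:=\max(100,2C')$. Then
\be\label{pressure}
|P_F|\le C\big(p\sqrt r+1/r\big)\qquad\text{if }C_0|u|\le r\le B_1 .
\ee

Let $\M_l(w_1,\dots,w_l):=\la\varphi(w_1)\cdots\varphi(w_l)\ra$. We shall need the quantities
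\be\label{defeps}
\varepsilon_k:=\frac1\theta\Big[\M_2(v,v)-\frac\theta{16}+2X_*\M_1+(1-\theta)(v\M_1'-\M_1)+\frac{\varkappa v^2}{(v-u)^2}-\varkappa\Big]_{v=v_k}.
\ee
Note that $\M_1$ and $\M_2-\Gamma$ are the cases $l=0,1$ of $D$, and that $\Gamma(v,v)=\theta/16$.

\begin{proposition}\label{propeps}
The following estimates hold.
\begin{enumerate}
\item In the hard case, $\varepsilon_k=\sum_{j=1}^{K-1}\varepsilon_k^{(j)}+O(\hbar^K)$ with $\varepsilon_k^{(j)}=O(\hbar^j)$.
\item In the soft case, if $|\sigma|\le R$ and $\delta$ is small enough, then $P_1=O(p^{2/3})$ and $\varepsilon_k=O(\delta^{1/3}b_1/c_k)$.
\item In the soft case, let $\nu=0$ and $u=B_1/C_0$, and assume $B_1P_1=O(\delta^{2K+1})$. Then $\varepsilon_k=\sum_{j=1}^{K-1}\varepsilon_k^{(j)}+O(\delta^Kb_1/c_k)$ with $\varepsilon_k^{(j)}=O(\delta^jb_1/c_k)$.
\end{enumerate}
The $\varepsilon_k^{(j)}$ are rational functions of the $b$'s and $c$'s. They are multiplied by $T^{-j}$ under the scaling $(\eta,b)\mapsto(T\eta,Tb)$.
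\end{proposition}

\begin{proof}
1. Take $r=c_1^2$. Equations \eqref{defD}, \eqref{deff} and \eqref{inv} have the form
\be\label{rec}
\M_{l+1}(v,w)=\sum_i\Gamma(v,w_i)\,\M_{l-1}(w\setminus w_i)+\mathcal I_l[\M_{l-1},\dots,\M_{l+2}](v,w),\qquad\M_0=1,
\ee
with $\mathcal I_l$ linear. By \eqref{invbound} and the Cauchy estimates, $\mathcal I_l$ maps functions bounded by $1$ on a product of domains $\D_i(r)$ to functions which are $O(\hbar\sqrt{r/|v|})$ on a product of smaller such domains.

Define $\M_l^{(0)}$ by omitting $\mathcal I_l$ from \eqref{rec}. For $j\ge1$, define $\M_l^{(j)}$ by \eqref{rec} with $\M_0^{(j)}=0$ and with $\mathcal I_l$ applied to the $\M^{(j-1)}$. Then $\M_l^{(j)}=O(\hbar^j)$, and $\M_l-\sum_{j<K}\M_l^{(j)}=O(\hbar^K)$ on a domain $\D_i(r)^l$ with $i$ depending on $K$. Indeed, the case $K=0$ is Prop.~\ref{propapriori}, and the step from $K$ to $K+1$ follows from \eqref{rec} by induction on $l$. For $l=1,2$ the terms with $j\ge1$ and the remainders come from $\mathcal I$ alone, so they retain the factor $\sqrt{r/|v|}$. We now substitute into \eqref{defeps}.

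2. Take $r=C_Rp^{-2/3}=C_R\delta^{2/3}B_1$, with $C_R\ge1$ so large that $r\ge C_0|u|$. For small $\delta$ we have $r\le B_1$. By \eqref{pressure}, $P_F=O(1/r)$. Hence $\|f\|=O(1)$ and $\Lambda(D)=O(1/r)$, and \eqref{invbound} gives $D=O(\sqrt{r/|v|})$. The terms with $\varkappa$ in \eqref{defeps} add up to $O(r/v_k)$.

3. Take $r=B_1$. For finite $n$ and $\nu=0$, integration by parts along $\sum_i\pa_{\lambda_i}$ shows that $P_F$ is the integral over $\{\lambda_1=0\}$ of $F$ times the density. So $|P_F|^2\le P_1P_{|F|^2}$, and this persists in the limit. As $|F|^2$ is again a product of values of $\varphi$, \eqref{pressure} gives $rP_{|F|^2}=O(1/\delta)$. Therefore $rP_F=O(\delta^K)$.

We treat the terms containing $P_F$ in \eqref{deff} and \eqref{Lambda} as errors. Since $pr^{3/2}=1/\delta$, we obtain \eqref{rec} up to $O(\delta^K\sqrt{r/|v|})$, with an operator $\mathcal I_l$ of size $O(\delta\sqrt{r/|v|})$. We conclude as in part 1.

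Finally, all operations used preserve rationality in $\sqrt v,\sqrt{w_i},b_j,c_k$. Under $(\eta,b,v)\mapsto(T\eta,Tb,T^2v)$ the functions $h,X_*,\Gamma$ are unchanged, $p$ is multiplied by $T^{-2}$, and $\mathcal I_l$ is multiplied by $T^{-1}$.
\end{proof}

\subsection{Variation of the partition function}

Let $\Omega:=\log(Z/W_-)$ in the hard case and $\Omega:=\log(Z/W_+)$ in the soft case. We view it as a function of $(B,u)$ at fixed multiplicities. By \eqref{grad} and \eqref{defP}, $\pa_u\Omega=P_1$ in the soft case. Introduce the vector fields
$$\dd_k:=\sum_j\frac{B_j}{v_k-B_j}\,\pa_{B_j}.$$
In the soft case $\dd_ks=h(v_k)/(2v_k)=0$, so $\dd_k$ is tangent to the hypersurface $s=0$.

\begin{proposition}\label{propvar}
For every positive zero $v_k$ of $h$ we have
\be\label{var}
v_k\,\dd_k\Omega+\frac{uv_k}{v_k-u}P_1=\varepsilon_k .
\ee
\end{proposition}

\begin{proof}
Define
$$T[m]:=vm^2+(1-\theta)vm'+\theta vm\sum_j\frac{\eta_j}{v-B_j}-\frac{\theta^2}4=\widehat S+\theta\sum_j\frac{\eta_jB_jm(B_j)}{v-B_j}.$$
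By \eqref{grad}, the equation \eqref{loopv} with $F=1$ reads
\be\label{step1}
\theta\,\dd_k\log Z+\frac{\theta uP_1}{v_k-u}=\la T[m](v_k)\ra+\frac{\varkappa v_k}{(v_k-u)^2}.
\ee
We have $T[m]=T[\theta G_0]+\theta YX+Q[X]/v$ and $Y(v_k)=0$. Setting $\widehat m:=\theta G_0+X_*/v$, we get
\be\label{step2}
\la T[m](v_k)\ra=T[\widehat m](v_k)+\frac{\la Q[X](v_k)\ra-Q[X_*](v_k)}{v_k}.
\ee
It remains to express $T[\widehat m](v_k)$ through $E=E_\pm(b)$.

We first compute the motion of the zeros, using the identity
\be\label{transport}
\dd_kY+\pa_v\Big(\frac{vY}{v_k-v}\Big)=0 .
\ee
To check it, multiply the left side by $\sqrt v$. The result is rational, vanishes at infinity, and is regular at $0$ and $v_k$. Its polar parts at the $B_j$ cancel, because $Y$ has constant residues $\eta_j$. Hence it is zero.

Evaluating \eqref{transport} at the zeros of $Y$ gives
$$\dd_kv_l=\frac{v_l}{v_k-v_l}\quad(l\ne k),\qquad\dd_kv_k=\sum_j\frac{v_k}{v_k-B_j}-\sum_{l\ne k}\frac{v_k}{v_k-v_l}-1-\frac\epsilon2 .$$
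Its leading term at $v=0$ gives $\dd_k\log s=-1/(2v_k)$ in the hard case and $\dd_k\log p^{1/3}=-1/(2v_k)$ in the soft case.

Next, with $q_0:=\epsilon q/2$ we have
$$\widehat m(v)=\frac\theta{2\sqrt v}\Big(1-\sum_\alpha\frac{q_\alpha}{\sqrt v+x_\alpha}-\frac{q_0}{\sqrt v}\Big),\qquad\theta\frac{\pa E}{\pa(x_\alpha^2)}=q_\alpha\widehat m(x_\alpha^2).$$
Apply \eqref{planar} to the weights $q_\alpha$ at the points $x_\alpha$, together with a weight $q_0$ at a point tending to $0$. This gives
$$v\widehat m^2+\theta\sum_\alpha q_\alpha\Delta(v\widehat m)(v,x_\alpha^2)+\theta q_0\widehat m+\frac{\theta^2q^2}{16v}=\frac{\theta^2}4 .$$
At $v=v_k$ the term with $x_\alpha=c_k$ equals $(1-\theta)(v\widehat m)'(v_k)$. Eliminating $v\widehat m^2$ from $T[\widehat m]$, we find
$$T[\widehat m](v_k)=\theta\sum_{x_\alpha\ne c_k}\frac{q_\alpha\widehat m(x_\alpha^2)\,x_\alpha^2}{v_k-x_\alpha^2}+\theta q\,\widehat m(v_k)\,\dd_kv_k-\frac{\theta^2q^2}{16v_k}=\theta^2\dd_kE-\frac{\theta^2q^2}{16v_k}.$$
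On the other hand $v_k\dd_k\log W_\pm=\theta v_k\dd_kE-\frac\chi2$, and $\frac\chi2=\frac{\theta q^2-1}{16}-\frac\varkappa\theta$. Combining these formulas with \eqref{step1} and \eqref{step2} gives \eqref{var}.
\end{proof}

\subsection{Proof of Thm.~\ref{thmweak} and Cor.~\ref{cortau}}\label{secweak}

\subsubsection{Integration along a ray}

We are in the hard case. The function $1/h=1-\sum_k\rho_k/(v-v_k)$ vanishes at each $B_j$, so $\sum_jB_j\pa_{B_j}=-\sum_k\rho_k\dd_k$. By \eqref{var},
\be\label{ray}
t\pa_t\Omega(tA)=-2\sum_k\frac{\rho_k}{v_k}\,\varepsilon_k,\qquad\sum_k\frac{\rho_k}{v_k}=\frac1{s(t)}-1=\frac{1-s}{t-1+s},
\ee
where the sums and $s(t)$ refer to the field $tA$, $t\ge1$.

The number $c_1(t)^2/t^2$ is the smallest solution of $h(v)=1-t$, so it increases with $t$. Hence $\hbar(t)\le\hbar s/(t-1+s)$, and
$$\int_1^\infty\hbar(t)^j\Big(\frac1{s(t)}-1\Big)\frac{\d t}t\le\frac{\hbar^j}j,\qquad j\ge1 .$$
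Define
$$\F_j^-(a):=2\int_1^\infty\sum_k\frac{\rho_k}{v_k}\,\varepsilon_k^{(j)}\,\frac{\d t}t .$$
By Prop.~\ref{propeps} this is $O(\hbar^j)$. It is multiplied by $T^{-j}$ when every $a_i$ is replaced by $T$ copies of $Ta_i$, so it has order $j$. Integrating \eqref{ray} proves Thm.~\ref{thmweak}, provided that $\Omega(tA)\to0$ as $t\to\infty$.

\subsubsection{The integration constant}

In this paragraph $N$ is fixed and the constants may depend on it. Let
$$W_\infty(A):=\e^{\theta\sum_ja_j}\prod_{i,j=1}^N(a_i+a_j)^{-\theta/2}\prod_{j=1}^Na_j^{(1-\theta)/2}.$$
Along a ray to infinity $c_k=b_k-\eta_k/2+o(1)$, and so $W_-/W_\infty\to C_N\e^{-(1-\theta)N/2}$. We must show that $Z/W_\infty$ has the same limit.

Since $\prod_kc_k/b_k=\sqrt s$, \eqref{Xstar} gives $X_*=\frac{1-\theta}4+O(|\log s|)$ on the positive axis. Together with \eqref{grad} and $\M_1=O(\hbar)$, this shows that $a_j\pa_{a_j}\log(Z/W_\infty)=O(1/a_1)$ for large $a_1$. Hence $Z/W_\infty$ has a limit $C_N'>0$ as $a_1\to\infty$ with $a_N/a_1$ bounded.

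To find $C_N'$ we integrate the series ${}_0F_1$ term by term with Kadell's integral \cite[Ch.~12]{Fo}. The result is
\begin{multline*}
\int_{\mathbb R_+^N}{}_0F_1^{(1/\theta)}(\theta(N+\nu);x)\prod_{i<j}|x_i-x_j|^{2\theta}\prod_jx_j^{\theta(1+\nu)-1}\e^{-x_j/t}\,\d x_j\\
=\e^{Nt}\,t^{\theta N(N+\nu)}\prod_{j=1}^N\frac{\Gamma(\theta(j+\nu))\,\Gamma(1+j\theta)}{\Gamma(1+\theta)} .
\end{multline*}
Put $x_j=\theta^2a_j^2/4$ and let $t\to\infty$. By \eqref{crude}, ${}_0F_1\le C\prod_j(1+a_j)^C\e^{\theta a_j}$. So the region where some $\theta a_j\notin[t,3t]$ gives an exponentially small fraction of the total. In the remaining region we use $Z\sim C_N'W_\infty$ and substitute $\theta a_j=2t+\sqrt{2t}\,\xi_j$. Dominated convergence leads to Mehta's integral
$$\int_{\mathbb R^N}\e^{-|\xi|^2/2}\prod_{i<j}|\xi_i-\xi_j|^{2\theta}\,\d\xi=(2\pi)^{N/2}\prod_{j=1}^N\frac{\Gamma(1+j\theta)}{\Gamma(1+\theta)} .$$
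Comparing the two sides, we obtain
$$C_N'=\Big(\frac2\theta\Big)^{\theta N(N+2\nu-q)/2}2^{-(1-\theta)N/2}\prod_{j=1}^N\frac{\Gamma(\theta(j+\nu))}{\sqrt{2\pi}}=C_N\e^{-(1-\theta)N/2}.$$
This proves Thm.~\ref{thmweak}.

\subsubsection{Identification of the coefficients}

Let $\theta=1$ and fix $A$. Put $\mathcal H_j:=\mathcal L_{j/2+1}$ for even $j\ge2$ and $\mathcal H_j:=0$ for odd $j$. Replace every $a_i$ by $T$ copies of $tTa_i$, which multiplies $\mathcal H_j(tA)$ by $T^{-j}$. As $t\to\infty$ with $T$ fixed, $\hbar=O(1/t)$. Comparing Thm.~\ref{thmweak} with the series that defines the gBGW tau function, we get
$$\sum_{j=1}^{K-1}T^{-j}\big(\F_j^-(tA)-\mathcal H_j(tA)\big)=O(t^{-K}).$$
Taking $T=1,\dots,K-1$, with $K$ arbitrary, shows that each difference decays faster than every power of $t$.

Each difference is analytic for $t\ge1$, and its $t$-derivative is algebraic by Prop.~\ref{propeps}. Near $t=\infty$ it is therefore a convergent Puiseux series plus a multiple of $\log t$. So it vanishes identically, and Cor.~\ref{cortau} follows with $K=2g_0$.

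\subsection{Proof of Thm.~\ref{thmnu}}\label{secnu}

\subsubsection{Deformation to a scalar field}

We are now in the soft case. For $M\ge2$ put $\vartheta:=\eta_M/b_M$ and $\xi:=\eta_M/(pb_M^3)$, both of which lie in $(0,1)$. Consider the flow
\be\label{flow}
\dot B_j=\vartheta B_j\quad(j<M),\qquad\dot B_M=(\vartheta-1)B_M .
\ee
It preserves $s=0$ and lowers $\log(B_M/B_j)$ at unit speed. When $B_M$ meets $B_{M-1}$ we merge them and continue. At a merger the charges $\eta_{M-1}-q$, $q$ and $\eta_M-q$ add up to $\eta_{M-1}+\eta_M-q$, so $W_+$ is continuous. After a finite time we reach the scalar configuration, in which $b=N$ has multiplicity $N$.

The function $v/((v-B_M)h(v))$ tends to $1$ at infinity. Its only poles are the $v_k$, and its residues there are positive. So there are numbers $\alpha_k>0$ with
$$\vartheta-\frac{\vartheta\,v}{(v-B_M)h(v)}=\sum_k\frac{\alpha_kv_k}{v_k-v}.$$
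Setting $v=B_j$ shows that \eqref{flow} is the vector field $\sum_k\alpha_kv_k\dd_k$. The value and the derivative at $v=0$ give
\be\label{alpha}
\sum_k\alpha_k=\vartheta-\xi\le1,\qquad\sum_k\frac{\alpha_k}{v_k}=\xi\Big(\frac{p_5}p-\frac1{B_M}\Big)\le\frac\xi{B_1}.
\ee
By the Cauchy--Schwarz inequality, $\sum_k\alpha_kb_1/c_k\le\sqrt\xi$.

Between mergers,
$$\frac{\d\log p}{\d t}=-\frac32(\vartheta-\xi),\qquad\frac{\d\log\delta}{\d t}=-\frac32\xi,\qquad\frac{\d\log\xi}{\d t}=\frac32(1-\xi).$$
At a merger $\delta$ is continuous and $\xi$ jumps upwards. Thus $\delta$ decreases and $\xi$ increases. While $\xi\le\frac12$, $\xi$ grows exponentially at rate at least $\frac34$. Afterwards $\delta$ decays exponentially at rate at least $\frac34$. Hence, for every $\kappa>0$,
\be\label{length}
\int\delta(t)^\kappa\sqrt{\xi(t)}\,\d t\le C_\kappa\,\delta(0)^\kappa,
\ee
however long the path is.

Now let $|\sigma|\le R$ and let $\delta$ be small. We move $u$ so that $\sigma$ stays constant, which means $\dot u=u\sum_k\alpha_k$. By \eqref{var} and part 2 of Prop.~\ref{propeps},
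$$\frac{\d\Omega}{\d t}=\sum_k\alpha_k\Big(\varepsilon_k-\frac{u^2P_1}{v_k-u}\Big)=O\big(\delta^{1/3}\sqrt\xi\big).$$
Let $\Omega_N(\sigma)$ be the value of $\Omega$ for the scalar field of size $N$ with parameter $\sigma$. Then \eqref{length} gives
\be\label{lindeberg}
|\Omega(A)-\Omega_N(\sigma)|\le C\delta^{1/3}.
\ee

\subsubsection{The limit $N\to\infty$}

\begin{lemma}\label{lemmaadd}
Let $a_1>0$, and let $A\oplus a$ be the field of size $N+1$ with the additional entry $a$. As $a\to\infty$, the values of $Z/W_+$, $\sigma$ and $\delta$ at $A\oplus a$ tend to their values at $A$.
\end{lemma}

\begin{proof}
The claims for $\sigma$ and $\delta$ are immediate from \eqref{defu}. As a function of $y_j=a_j^2$, the series $\phi={}_0F_1$ in \eqref{defZ} is the unique symmetric solution, analytic at $0$ with $\phi(0)=1$, of the system \cite{Ka,Ya}
$$y_j\pa_j^2\phi+\theta(1+\nu)\pa_j\phi+\theta\sum_{i\ne j}\frac{y_j\pa_j\phi-y_i\pa_i\phi}{y_j-y_i}=\frac{\theta^2}4\phi .$$
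By \eqref{limitZ} its Taylor coefficients are nonnegative. For $y>0$ each quotient on the left equals $\phi\,\la\Delta(z\mu)(y_j,y_i)\ra\ge0$. Hence $\pa_j\log\phi\le C$.

It follows that the entire functions $\phi_{N+1}(y,a^2)/\phi_{N+1}(0,a^2)$ of $y\in\mathbb C^N$ form a normal family. By \eqref{crude} the term $i=N+1$ in the system is $O(\phi/a)$. So every limit solves the system in $N$ variables and equals $\phi_N$. Thus $Z(A\oplus a)\sim\zeta(a)Z(A)$, with $\zeta(a)$ independent of $A$.

In $E_\pm$ there are two new charges, $1-q$ at $a+o(1)$ and $q$ at $a-\frac12+o(1)$, while the old positions converge. For both signs the old charges satisfy $\sum_\alpha q_\alpha\pm\frac q2=N-\frac q2$. So $E_\pm$ increases by
$$a-\frac q2-\frac12\log(2a)-\Big(N-\frac q2\Big)\log a+o(1).$$
Thus $W_\pm(A\oplus a)\sim\zeta'(a)W_\pm(A)$, with $\zeta'(a)$ independent of $A$ and of the sign. Applying Thm.~\ref{thmweak} to $A$ and $A\oplus a$, for fields $A$ with arbitrarily small $\hbar$, shows that $\zeta(a)/\zeta'(a)\to1$.
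\end{proof}

Let $N'>N$. Start from a scalar field of size $N$, for which $\delta=1/N$, and append $N'-N$ large entries one after another. By Lemma~\ref{lemmaadd} we can do this with arbitrarily small changes of $\Omega,\sigma,\delta$. Then \eqref{lindeberg} gives $|\Omega_{N'}(\sigma)-\Omega_N(\sigma)|\le CN^{-1/3}$ on bounded sets. So $\Omega_N$ converges at this rate to a continuous function, which we call $\log\Phi$. Since $\delta\ge1/N$, the first claim of Thm.~\ref{thmnu} follows from \eqref{lindeberg}.

\subsubsection{The Painlev\'e equation}

Let $\theta=1$. For the scalar field $a_j=\sqrt t$, $Z$ is a constant multiple of $\det[I_{j-k+\nu}(\sqrt t)]_{j,k=1}^N$. By \cite[Sec.~4]{FW}, the function $\mathcal S(t)=-t\pa_t\log(\e^{-t/4}t^{\nu^2/2}Z)$ satisfies
$$(t\mathcal S'')^2-(N^2-\nu^2)(\mathcal S')^2+\mathcal S'(4\mathcal S'-1)(\mathcal S-t\mathcal S')=\nu^2/16 .$$
Put $\varepsilon=(2/N)^{2/3}$. Then $t=N^2(1-\varepsilon\sigma)$ and $\mathcal S=g/\varepsilon-\nu^2/2$, where $g:=(1-\varepsilon\sigma)\Omega_N'(\sigma)$. The equation becomes
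\be\label{PIII}
(1-\varepsilon\sigma)^2(g'')^2+4(g')^3+4g'(1+\varepsilon g')(g-\sigma g')=\nu^2(1+\varepsilon g')^2 .
\ee

On bounded intervals $g$ is bounded uniformly in $N$, because $P_1=O(p^{2/3})$. Hence $|g''|\le C(1+|g'|)^{3/2}$. If $|g'|$ took a large value $J$, it would exceed $J/2$ on an interval of length $cJ^{-1/2}$, and $g$ would vary by at least $c\sqrt J/2$. So $g'$ and $g''$ are bounded as well.

The derivative of \eqref{PIII} is divisible by $g''$. Moreover $g''\not\equiv0$, since $\mathcal S=t/4-N\sqrt t/2+O(1)$ for large $t$. Dividing, we find $g'''=-6(g')^2+4\sigma g'-2g+O(\varepsilon)$. By the Arzel\`a--Ascoli theorem, $g\to\Phi'/\Phi$ with three derivatives. The limit solves \eqref{PII} and $g'''+6(g')^2-4\sigma g'+2g=0$. Differentiating the last equation and changing variables gives \eqref{P34}.

\subsection{Proof of Thms.~\ref{thmmain} and \ref{thmstrong}}\label{secmain}

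Let $\nu=0$. For fixed $b$ we consider $\G(\sigma):=W_+(0)Z(A)/W_+(A)$ as a function of $\sigma$, that is, of $u\le B_1$. We extend it as a constant to $u\ge B_1$.

\subsubsection{The critical window}

At $A=0$ we have $b_j=N$ and $u=N^2$, so that
$$\log W_+(0)=\sum_{j=1}^N\log\frac{\Gamma(\theta j)}{\sqrt{2\pi}}-\frac{\theta N(N-q)}2\log(\theta N)+\frac{3\theta N^2}4-\frac{(1-\theta)N}2-\frac{2\chi}3\log N-\frac{\theta q^2}2\log2 .$$
By the Stirling and Euler--Maclaurin formulas the divergent terms cancel. Thus $W_+(0)=w_\theta(1+O(1/N))$ for a constant $w_\theta>0$.

For a scalar field $a_j=a$, the shift $\lambda_i\mapsto\lambda_i-a^2$ in \eqref{gas} and \eqref{limitZ} shows that $\G=\lim_n\mathbb P(\lambda_1>a^2)$. Here the probability refers to the gas with weight $\lambda^N\e^{-\theta\lambda/4n}$. After rescaling, this is the Laguerre ensemble of \cite{RR}, with weight $\lambda^{\beta(\mathsf a+1)/2-1}\e^{-\beta\lambda/2}$ and parameters $\beta=2/\theta$, $\mathsf a=\theta(N+1)-1$.

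By \cite[Thms.~1 and 3]{RR}, $n$ times the smallest particle of that ensemble converges in law to a variable $\Lambda_0$. Moreover, if $\mathsf a=2\sqrt x-2/\beta$, the law of $(x-\Lambda_0)/x^{2/3}$ tends to $\TW_\beta$ as $x\to\infty$. In our normalization $\lambda_1$ converges to $4\Lambda_0/\theta^2$, while $\sqrt x=\theta N/2+O(1)$ and $a^2=N^2-(2/\theta)^{2/3}N^{4/3}\sigma$. Hence $w_\theta\Phi=\TW_{2/\theta}$. For general $b$, Thm.~\ref{thmnu} now gives
\be\label{window}
\G(\sigma)=\TW_{2/\theta}(\sigma)\big(1+O(\delta^{1/3})\big),\qquad|\sigma|\le R .
\ee

\subsubsection{Uniformity in $\sigma$}

For general $b$, the shift $\lambda_i\mapsto\lambda_i+u$ shows that $\e^{\theta u/4}I_n(B-u)$ is a constant multiple of $\mathbb P(\lambda_1>-u)$. The probability now refers to the gas on $(-B_1,\infty)$ with weight $\e^{-\theta\lambda/4n}\prod_j(\lambda+B_j)^{\eta_j}$.

The density of this gas is log-concave on the convex set $\lambda_1<\dots<\lambda_n$. By Pr\'ekopa's theorem \cite{Pr}, so is the density of $\lambda_1$. Letting $n\to\infty$, we conclude that $\G$ is nondecreasing, and that both $\G(\sigma)$ and $d(\sigma):=\G(\sigma+1)-\G(\sigma)$ are log-concave.

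The increments of $\TW_{2/\theta}$ over the intervals $[j,j+1]$, $j\in\mathbb Z$, sum to $1$. So one of them is strictly larger than the next. By \eqref{window} there are then $j$ and $c,\delta_0>0$ such that $0<d(j)\le2$ and $d(j+1)\le\e^{-c}d(j)$ whenever $\delta\le\delta_0$. Log-concavity propagates this decay, and hence
\be\label{tail}
0\le\G(\infty)-\G(\sigma)\le C\e^{-c\sigma},\qquad\sigma\ge0,\quad\delta\le\delta_0 .
\ee
For $\sigma\le-R$ we have $0\le\G(\sigma)\le\G(-R)$. We combine this with \eqref{window} and \eqref{tail}, and let first $\delta\to0$ and then $R\to\infty$. This proves Thm.~\ref{thmmain}.

\subsubsection{The strong coupling expansion}

Since $\Phi>0$, \eqref{window} shows that $\G(0)$ is bounded below for $\delta\le\delta_0$, after decreasing $\delta_0$ if necessary. So \eqref{tail} also holds for $\log\G$. By concavity,
$$0\le\pa_\sigma\log\G(\sigma)\le\log\G(\sigma)-\log\G(\sigma-1)\le C\e^{-c\sigma},\qquad\sigma\ge1 .$$
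Take $u=B_1/C_0$, which corresponds to $\sigma_*=C_0^{-1}(\theta/2\delta)^{2/3}$. Then $B_1P_1=C_0\sigma_*\pa_\sigma\log\G(\sigma_*)$ is smaller than any power of $\delta$. So part 3 of Prop.~\ref{propeps} applies.

We follow the flow \eqref{flow}, this time keeping $u=B_1/C_0$, so that $\dot u=\vartheta u$. By \eqref{var} and \eqref{alpha},
$$\frac{\d\Omega}{\d t}=\sum_k\alpha_k\varepsilon_k+uP_1\Big(\xi-\sum_k\frac{\alpha_ku}{v_k-u}\Big)=\sum_{j=1}^{K-1}\sum_k\alpha_k\varepsilon_k^{(j)}+O\big(\delta^K\sqrt\xi\big).$$
Define $\F_j^+(b):=-\int\sum_k\alpha_k\varepsilon_k^{(j)}\,\d t$, the integral being taken over the whole path. It is $O(\delta^j)$ by \eqref{length}. It has order $j$, because the scaling $(\eta,b)\mapsto(T\eta,Tb)$ commutes with the flow and preserves the $\alpha_k$.

At the scalar end of the path $\G(\infty)=Z(0)=1$. There \eqref{tail} gives $\log\G(\sigma_*)=O(N^{-K})=O(\delta^K)$. Integrating back to the initial $b$, we obtain
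$$\log\G(\sigma_*)=\sum_{j=1}^{K-1}\F_j^+(b)+O(\delta^K).$$
Finally, $\log\G(\sigma)-\log\G(\sigma_*)=O(\e^{-c\sigma}+\e^{-c\sigma_*})$ for every $\sigma\ge0$, again by \eqref{tail}. This proves Thm.~\ref{thmstrong}. \qed

\end{document}
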